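\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Exceptional fillings at distance three]
{Large hyperbolic $3$-manifolds admitting exceptional fillings at distance at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Teragaito proved that a hyperbolic $3$-manifold with an annular filling and a toroidal filling at distance three is bounded by at most three tori. We show that the magic manifold is the only hyperbolic $3$-manifold bounded by three or more tori which has two exceptional fillings, of any kind, at distance at least three. We also determine the large hyperbolic $3$-manifolds on which a toroidal slope has distance at least three from an annular or toroidal slope. They are the magic manifold, the Whitehead link exterior, and three explicit manifolds bounded by two tori.
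\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable hyperbolic $3$-manifold, possibly with geodesic boundary, and let $T_0$ be a torus in $\partial M$. We write $M(\alpha)$ for the Dehn filling along a slope $\alpha$ on $T_0$, and $\Delta(\alpha,\beta)$ for the distance between two slopes. A slope is \textit{exceptional} if its filling is not hyperbolic. When $\partial M\ne T_0$, this means by Thurston's theorem that the filling contains an essential sphere, disk, annulus or torus.

Gordon \cite{Go1} and Gordon and Wu \cite{GW1,GW2,GW3} listed the manifolds with two annular or toroidal fillings at distance at least four. All of them are bounded by at most two tori. Distance three occurs on the \textit{magic manifold} $M_1$, the exterior of the hyperbolic $3$-component chain link. On each boundary torus its exceptional slopes are $\infty,-3,-2,-1,0$, and the fillings along $-3$ and $0$ are annular and toroidal \cite[Theorem 1.1]{MP}.

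Let $\Delta^k(X,Y)$ be the largest distance between fillings of types $X$ and $Y$ on a hyperbolic manifold bounded by $k$ tori, where the types $A$ and $T$ stand for annular and toroidal. Gordon \cite[Section 5]{Go2} showed that these numbers are at least $2$ for $k\ge4$, and asked for their values. Lee and Teragaito \cite{LT} proved that an annular and a toroidal filling at distance three force $\partial M$ to consist of at most three tori, so that $\Delta^k(A,T)=2$ for $k\ge 4$. Lee \cite{L} proved $\Delta^k(A,A)=2$ in the same range. For two toroidal fillings, the best earlier bound known to us is $\Delta^k(T,T)\le3$ \cite{GW3}. None of these results says which manifolds bounded by three tori realize distance three. We settle both points.

\begin{theorem}\label{thm:main}
Let $M$ be a hyperbolic $3$-manifold whose boundary is not a union of at most two tori, and let $\alpha,\beta$ be exceptional slopes on a boundary torus $T_0$ with $\Delta(\alpha,\beta)\ge3$. Suppose that $\partial M$ is a union of tori, or that $M(\beta)$ is toroidal. Then $M$ is the magic manifold and $\{\alpha,\beta\}=\{-3,0\}$.
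\end{theorem}

Neither assumption can be dropped. Infinitely many manifolds bounded by two tori have an annular and a toroidal filling at distance three \cite{GW1}. Infinitely many manifolds with a boundary component of higher genus have two annular fillings at distance three \cite[Corollary 1.7]{FMP}.

Slopes at mutual distance at most two are distinct in the projective line over $\Z/3$ (compare \cite[Lemma 8.2]{A}). Thus we obtain the following.

\begin{corollary}
$\Delta^k(T,T)=2$ for all $k\ge4$. A hyperbolic manifold bounded by three or more tori, other than the magic manifold, has at most four exceptional slopes on each of them.
\end{corollary}

Following Wu \cite{W}, we call $M$ \textit{large} if $H_2(M,\partial M-T_0)\cong H^1(M,T_0)$ is non-zero. Gordon and Wu \cite[Theorem 22.3]{GW3} showed that the Whitehead link exterior $M_2$ is the only large manifold with two toroidal fillings at distance at least four. Our argument extends this classification to distance three.

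\begin{theorem}\label{thm:large}
Let $M$ be a large hyperbolic $3$-manifold. Suppose that $M(\alpha)$ contains an essential sphere, disk, annulus or torus, that $M(\beta)$ is toroidal, and that $\Delta(\alpha,\beta)\ge3$. Then $M$ is $M_1$, $M_2$, or one of the manifolds $M_3,M_4,M_5$ bounded by two tori which are defined in Section \ref{sec:square}. Conversely, each $M_i$ is large and hyperbolic, and has such a pair of slopes.
\end{theorem}

In particular, if $\partial M$ is a single torus and $b_1(M)\ge2$, then any two toroidal slopes have distance at most two. Closed small Seifert fillings are not treated here.

As in \cite{LT}, we intersect two punctured surfaces, and use the fact that a torus built from the intersection pattern must be inessential. In place of Scharlemann cycles, we orient the arcs of intersection by cohomology classes and apply an isoperimetric inequality on $T_0$. The repeated use of cohomology is modelled on local indicability \cite{H} and on the sutured manifold hierarchies of \cite{Ga,W}. The count of sign changes is an index argument of the kind used in \cite{GL}. Recovering $M$ as a filling of a submanifold with few handles is familiar from \cite{GMM}.

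Section \ref{sec:pre} constructs the orientation. In Section \ref{sec:block} it yields a block of parallel arcs, with a width $w$ and a height $h$. Section \ref{sec:long} treats the case where $w>1$ or $h>1$, and Section \ref{sec:square} reduces what remains to a unit square. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

We assume the hypotheses of Theorem \ref{thm:main} or \ref{thm:large}, and put $\Delta=\Delta(\alpha,\beta)$. In the first case $b_1(M)\ge3$, so $M$ is large in both cases.

\begin{lemma}\label{lem:surf}
$M$ contains connected orientable incompressible surfaces $F_1,F_2$, not boundary parallel, such that
\begin{itemize}
\item[(1)] $F_1\cap T_0$ consists of $n\ge1$ circles of slope $\alpha$, and $\chi(F_1)\ge-n$;
\item[(2)] $F_2\cap T_0$ consists of $m\ge1$ circles of slope $\beta$, and $\chi(F_2)\ge-m$;
\item[(3)] $\partial F_1\cap\partial F_2\subset T_0$.
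\end{itemize}
\end{lemma}

\begin{proof}
We first choose essential surfaces $\widehat F_1\subset M(\alpha)$ and $\widehat F_2\subset M(\beta)$ with $\chi\ge0$ and with disjoint boundaries, taking a sphere in any reducible filling. This is immediate if one filling is reducible or toroidal. Otherwise $\partial M$ consists of at least three tori, and both fillings are Seifert fibered.

A Seifert manifold with at least two boundary tori, other than $T^2\times I$, has an essential vertical annulus with both ends on any prescribed boundary torus. If neither filling is $T^2\times I$, use different tori for the two annuli. If exactly one is, use there a spanning annulus whose slope matches the other annulus. If both are, a non-zero class in $H^1(M,T_0)$ extends over both fillings, and the dual spanning annuli have the same boundary slopes.

Now minimize the intersection of $\widehat F_i$ with the core of the filling, among all essential spheres or else by isotopy relative to the boundary. Then $F_i=\widehat F_i\cap M$ is incompressible and not boundary parallel. It meets $T_0$ since $M$ is hyperbolic.
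\end{proof}

Since $T_0$ is a torus, $F_i$ has no boundary compression towards $T_0$. Arrange that $\partial F_1$ and $\partial F_2$ meet minimally, and that no circle of $F_1\cap F_2$ bounds a disk in either surface. The arcs of $F_1\cap F_2$ are called \textit{edges}. They have both ends on $T_0$ and are essential in both surfaces, so no edge is homotopic into $T_0$ relative to its ends. The edges cut $F_i$ into \textit{faces}, and their ends cut $F_i\cap T_0$ into \textit{corners}.

A compact connected $3$-dimensional submanifold $X\subset M$ is \textit{admissible} if it contains a collar of $T_0$ and an edge, and its frontier $\partial X-T_0$ lies in $\operatorname{Int}M$.

\begin{lemma}\label{lem:adm}
Let $X$ be admissible.
\begin{itemize}
\item[(1)] Any torus in $\operatorname{Int}M-\operatorname{Int}X$ separates $M$. The side away from $X$ is a collar of a boundary torus, a solid torus, or a knot exterior lying in a ball.
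\item[(2)] If the frontier of $X$ consists of tori, then $H_1(X)\to H_1(M)$ is onto, and $(M,T_0)$ is homeomorphic to the result of filling some, possibly none, of these tori.
\item[(3)] $H^1(X,T_0)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The torus is compressible or boundary parallel, and $M$ is irreducible. It is not parallel to $T_0$, because no edge lies in a collar of $T_0$.

(2) The first homology of each piece in (1) is carried by its frontier torus. A knot exterior in a ball can be replaced, without changing $M$, by a solid torus whose longitude is the meridian of the knot.

(3) If a frontier component has genus at least two, then $b_1(X)\ge3$. Otherwise $H_1(X)\to H_1(M)$ is onto as in (2), since spheres bound balls. Then $H^1(M,T_0)$ injects into $H^1(X,T_0)$.
\end{proof}

\begin{lemma}\label{lem:orient}
There are an orientation of the edges and a non-empty set $\mathcal M$ of edges with the following properties.
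\begin{itemize}
\item[(1)] The edges around a disk face are never coherently oriented.
\item[(2)] If the boundary of a disk face runs forwards once, along an edge of $\mathcal M$, and otherwise runs backwards, then the face is a bigon with both edges in $\mathcal M$.
\end{itemize}
\end{lemma}

\begin{proof}
For a non-empty set $\mathcal E$ of edges, let $Y$ be the union of $T_0$, these edges, and the disk faces of $F_1$ and $F_2$ all of whose edges lie in $\mathcal E$. This is an embedded $2$-complex with an admissible regular neighborhood, so $H^1(Y,T_0)\ne0$. In other words, there is a non-zero integer function on the oriented edges of $\mathcal E$ which changes sign under reversal and sums to zero around each face of $Y$.

Let $\mathcal E_0$ be the set of all edges. Given $\mathcal E_i\ne\emptyset$, choose such a function $\varphi_i$ on it, and let $\mathcal E_{i+1}$ be its zero set. Let $\mathcal E_k$ be the last non-empty set. Orient the edges of $\mathcal E_i-\mathcal E_{i+1}$ so that $\varphi_i>0$, and let $\mathcal M\subset\mathcal E_k$ be the set where $\varphi_k$ is least.

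For a disk face, take the largest $i$ such that $\mathcal E_i$ contains all of its edges. Then $\varphi_i$ is non-negative on these edges and positive on one of them, which gives (1). In (2), the value of $\varphi_i$ on the forward edge is the sum of the other values. Hence it is positive, so $i=k$, and the claim follows from minimality.
\end{proof}

Identify the universal cover of $T_0$ with $\mathbb R^2$, tiled by \textit{cells} of width $1/n$ and height $1/m$. We do this so that $\partial F_1$ and $\partial F_2$ lift to the vertical and the horizontal lines through the centers of the cells. The deck group $\Lambda$ is then a subgroup of $\Z^2$ of index $\Delta$, in which $\alpha=(0,\Delta)$ and $\beta=(\Delta,0)$ are primitive.

Color a cell \textit{black} if its center is the tail of an edge, and \textit{white} if it is a head. A corner is \textit{mixed} if its ends have different colors. The unmixed corners of a face are those where the direction of its edges changes.

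Put $\delta=(1,1)$. A \textit{staircase} is a bi-infinite path along sides of cells which moves only right and up, and is invariant under $\delta$.

\begin{lemma}\label{lem:key}
After a reflection of the plane if necessary, the following hold.
\begin{itemize}
\item[(1)] $\Lambda$ is generated by $\delta$ and $\alpha$. The cells of each color form an annulus in $T_0$, and the curves between the colors lift to disjoint staircases.
\item[(2)] A disk face has exactly two unmixed corners, and any other face has none.
\item[(3)] $\chi(F_1)=-n$ and $\chi(F_2)=-m$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orient}(1), a face $f$ with $k_f$ corners has at most $k_f-2\chi(f)$ mixed ones. Hence the number of mixed corners of $F_1$ is at most
\begin{equation}\label{eq:index}
\sum_f(k_f-2\chi(f))=-2\chi(F_1)\le2n,
\end{equation}
and similarly for $F_2$. Thus the border between the colors in $T_0$ has horizontal length at most $2$ and vertical length at most $2$. Each color has area $\Delta/2>1$.

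Resolve the border into disjoint simple closed curves. An inessential curve with horizontal length $2a_i$ and vertical length $2b_i$ bounds a disk of area at most $a_ib_i$. If all curves were inessential, these disks would cover one color, although $\sum a_ib_i\le(\sum a_i)(\sum b_i)\le1$.

So there are at least two essential curves, in a class $\pm\lambda\in\Lambda$, and both coordinates of $\lambda$ have absolute value at most $1$. Neither is zero, since $\alpha$ and $\beta$ are primitive. We may therefore assume $\lambda=\delta$. These two curves use up all the length. Hence they are monotone, there are no other curves, and all the above estimates of mixed corners are equalities. This proves (2) and (3). Finally, if two adjacent staircases touched, one period of the strip between them would lie in a unit square, whereas its area is $\Delta/2$.
\end{proof}

\section{A block of parallel edges}\label{sec:block}

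Fix an edge $e\in\mathcal M$. Lift its tail to a black strip $S$, bounded below and above by staircases $L$ and $U$. Lift its head to the white strip $S'$ between $U$ and $L^*=L+\alpha$.

The four sheets of $F_1\cup F_2$ along $e$ match the four corners at the tail with those at the head. Let $g$ be the isometry of the plane which takes the tail to the head and realizes this matching. It preserves the two axis directions, and it reverses orientation because $M$ is orientable. From now on we use only Lemma \ref{lem:surf} about the surfaces, so we may exchange $F_1$ and $F_2$. Changing also the lift of the head by a multiple of $\delta$, we may assume that
\[
g(x,y)=(A-x,\;y+B),\qquad 0<B\le1 .
\]
Let $R$ be the union of the cells in $S\cap g^{-1}S'$. Translate the coordinates so that the smallest rectangle containing $R$ is $[0,w]\times[0,h]$.

\begin{lemma}\label{lem:R}
\begin{itemize}
\item[(1)] Each row and each column of cells of this rectangle meets $R$ in one interval of cells, and adjacent intervals share a side of a cell.
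\item[(2)] There are $l,r\in[0,h]$ and $b,t\in[0,w]$ such that
\begin{align*}
(0,l)&\in U\cap g^{-1}U, & (t,h)&\in U\cap g^{-1}L^*,\\
(b,0)&\in L\cap g^{-1}U, & (w,r)&\in L\cap g^{-1}L^*.
\end{align*}
\item[(3)] The edge with tail in a cell $z\subset R$ has its head in $gz$. The edges of two adjacent cells of $R$ cobound a bigon face.
\item[(4)] No two cells of $R$ are equivalent under $\Lambda$. In a column containing cells of both, $R+\delta$ lies above $R$, and in a row containing cells of both, it lies to the right. The same holds for $gR$.
\end{itemize}
\end{lemma}

\begin{proof}
(1), (2) Over the $i$th column, $S$ is an interval $[L_i,U_i]$ with non-decreasing ends, and $g^{-1}S'$ is an interval $[L_i',U_i']$ with non-increasing ends. The column contains a cell of $R$ if and only if $U_i>L_i'$ and $U_i'>L_i$. The first inequality holds from some column on, and the second holds up to some column. Since the staircases are disjoint, we also have $U_i>L_{i+1}$ and $U'_{i+1}>L_i'$. This gives (1) for columns. The first inequality begins to hold at $x=0$, so $U$ meets $g^{-1}U$ on the left side of $R$. The other statements are symmetric.

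(3) Suppose that the edge at $z\subset R$ lies in $\mathcal M$ and that its matching is given by $g$. Let $z'\subset R$ be adjacent to $z$. The corner from $z$ to $z'$ and the corner from $gz$ to $gz'$ are unmixed, and they lie in one face at the two ends of this edge. By Lemmas \ref{lem:key}(2) and \ref{lem:orient}(2), the face is a bigon whose other edge lies in $\mathcal M$. The matching of that edge agrees with $g$ on one corner and reverses orientation, so it is given by $g$. Now start from $e$ and use (1).

(4) Equivalent cells of $S$ differ by $(k,k)$ for some $k$. If both lie in $R$, then their images under $g$ are equivalent cells of $S'$ by (3). These images differ by $(-k,k)$, so $k=0$. Next, $R+\delta$ consists of the cells of $S\cap(g^{-1}S'+\delta)$. In each row or column, both ends of $g^{-1}S'+\delta$ lie beyond the corresponding ends of $g^{-1}S'$, which gives the order. For $gR$, use $S'\cap gS$.
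\end{proof}

A \textit{block} is a union $R'$ of consecutive rows, or of consecutive columns, of $R$. Four cells of $R'$ around a common vertex give four bigons. Together with two squares in $T_0$ these form a sphere, which bounds a cube with interior disjoint from $F_1\cup F_2$. Let $V$ be a regular neighborhood of the union of $T_0$ and all the edges, bigons and cubes of $R'$.

Thus $V$ is a collar of $T_0$ with one $1$-handle, whose feet are slightly shrunken copies of $R'$ and $gR'$. Its frontier $\Sigma$ has genus two. It is obtained from $T_0$ by removing the feet and gluing their boundaries by $g$, and $F_1\cap\Sigma$ and $F_2\cap\Sigma$ are what remains of the vertical and horizontal circles. The surface $F_1\cap V$ (resp.\ $F_2\cap V$) consists of collars of circles and one band for each column (resp.\ row) of $R'$. The manifold $E=\operatorname{cl}(M-V)$ is irreducible.

We have $\pi_1V=\Lambda*\langle\tau\rangle$, where $\tau$ runs through the handle from $R'$ to $gR'$ and returns along a path in the plane. To read the word of a curve on $\Sigma$, record $\tau^{\pm1}$ for each passage through the handle. Record $\lambda'-\lambda$ for each arc in the plane from a foot translated by $\lambda$ to a foot translated by $\lambda'$. In words, we write $\Lambda$ multiplicatively. The \textit{degree} of a curve is the exponent sum of $\tau$.

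\begin{lemma}\label{lem:degree}
A curve on $\Sigma$ of non-zero degree does not bound a disk in $E$.
\end{lemma}

\begin{proof}
For such a disk $D$ we would have $H^1(V\cup N(D),T_0)=0$, contrary to Lemma \ref{lem:adm}(3).
\end{proof}

Three groups will appear:
\begin{align*}
\Gamma_1&=\langle\delta,\mu,\tau\mid \delta\mu=\mu\delta,\ \delta\tau^2\mu\tau=\tau\mu\tau^2\delta\rangle,\\
\Gamma_2&=\langle\delta,\mu,\tau\mid \delta\mu=\mu\delta,\ \delta\tau^2\delta=\tau\mu\tau\rangle,\\
\Gamma_3&=\langle\delta,\mu,\tau\mid \delta\mu=\mu\delta,\ \delta\tau^3\delta=\tau\mu\tau\mu\tau\rangle.
\end{align*}
For $i=1,2$, we say that $M$ has \textit{type $i$} if it contains an admissible $X$, bounded by tori, with $\pi_1X\cong\Gamma_i$. If an essential curve on $\Sigma$ bounds a disk $D\subset E$, then $V\cup N(D)$ is bounded by tori. The next two sections prove the following.

\begin{proposition}\label{prop:list}
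$M$ has type $1$ or $2$, or is one of $M_3,M_4,M_5$.
\end{proposition}

\section{Case where $w>1$ or $h>1$}\label{sec:long}

\begin{lemma}\label{lem:w}
If $w>1$, then $M$ has type $1$.
\end{lemma}

\begin{proof}
Use a block of $n+1$ columns $f_0,\dots,f_n$, numbered from the left. Then $\chi(F_1\cap E)=1$, so some curve $\gamma$ of $F_1\cap\Sigma$ bounds a disk in $E$. It has degree zero, so it contains an arc joining the black foot to itself. The only such arc joins $f_n-\delta$ to $f_0$.

Since $F_1$ is two-sided and $g$ reverses the $x$-direction, $f_0$ and $gf_0$ lie on different circles of $\partial F_1$. After changing $g$ by a multiple of $\delta$, we may thus assume that $gf_0$ lies on the vertical line of $f_j$, where $0<j<n$. Then $gf_j$ lies on the line of $f_0$. By Lemma \ref{lem:R}(4), one period of each line meets the feet in the upward order
\[
f_n-\delta,\ \ f_0,\ \ gf_j,\ \ f_n-\delta+\alpha
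\qquad\text{and}\qquad
f_j,\ \ gf_0,\ \ gf_n+\delta,\ \ f_j+\alpha .
\]
The gluing takes tops to tops and bottoms to bottoms. Hence $\gamma$ runs forwards along the bands of $f_0,f_j,f_n$, and then backwards along those of $f_0,f_j,f_n$. Its word is
\[
\delta\tau^2\mu\tau\,\delta^{-1}\tau^{-2}\mu^{-1}\tau^{-1},\qquad\mu=\alpha-\delta,
\]
which is the relator of $\Gamma_1$.
\end{proof}

\begin{lemma}\label{lem:h}
Suppose $h>1$. Then $\partial F_2\subset T_0$, the denominator of $B$ is $m$, and $H_1(V)\to H_1(M)$ is onto for every block. If $B=1$, then $M$ has type $2$.
\end{lemma}

\begin{proof}
Use a block of $m+1$ rows $e_0,\dots,e_m$, numbered upwards. As above, the curve $\gamma$ containing the arc from $e_m-\delta$ to $e_0$ bounds a disk component of $F_2\cap E$. Since $g$ exchanges left and right, we can orient $\gamma$ so that it always moves to the right.

Let $q$ be the denominator of $B$. The curve runs forwards along the left side of the band of $e_0$, and each such passage raises its height by $B$. After $q$ passages it is back on the first circle, where it meets $e_m-\delta$ before $e_0$. It runs along the band of $e_m$, then along the arc from $ge_m-\delta$ to $ge_0$, and then backwards along the right sides of the same $q+1$ bands.

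Thus $\gamma$ is the whole frontier of a component of $F_2\cap V$. Since $F_2$ is connected, it is the union of this component and a disk. Hence $q=m$ and $\partial F_2\subset T_0$. Also $\gamma$ is homologous to $m\beta$ in $V$, so it is essential in $\Sigma$. By Lemma \ref{lem:adm}(2), $H_1(V)\to H_1(M)$ is onto, and the image does not depend on the block.

If $B=1$, then $m=1$, and the order along the line of $e_0$ is
\[
ge_1-2\delta,\ \ ge_0-\delta,\ \ e_1-\delta,\ \ e_0,\ \ ge_1-2\delta+\beta .
\]
So $\gamma$ reads $\delta\tau^2\delta\tau^{-1}\mu^{-1}\tau^{-1}$ with $\mu=2\delta-\beta$.
\end{proof}

\section{Case of a unit square}\label{sec:square}

By Section \ref{sec:long}, we may now assume that $w\le1$, and that $B<1$ or $h\le1$.

\begin{lemma}\label{lem:square}
We have $\Delta=3$ and $w=1$, and one of the following holds:
\begin{itemize}
\item[(1)] $B=1$, $h=1$ and $0\le A\le1$;
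\item[(2)] $B<1$, $A=0$ and $h\ge1$, with $B=1/2$ if $h=1$.
\end{itemize}
Moreover, some block has exactly $m$ rows and $n$ columns.
\end{lemma}

\begin{proof}
The difference of two points on one staircase lies in $[k,k+1]^2$ for some integer $k$. So if one of its coordinates is greater (resp.\ less) than an integer, the other is at least (resp.\ at most) that integer. By Lemma \ref{lem:R}(2), $U$ contains $(0,l)$, $(t,h)$, $g(0,l)$, $g(b,0)$, and $L^*$ contains $(b,\Delta)$, $(w,r+\Delta)$, $g(t,h)$, $g(w,r)$. The rule therefore applies to
\begin{align*}
u_1&=(A,\,B), & v_1&=(2w-A,\,\Delta-B),\\
u_2&=(A-b-t,\,B-h), & v_2&=(b+t-A,\,\Delta-B-h),\\
u_3&=(A-b,\,B-l), & v_3&=(b+w-A,\,\Delta-B-r),\\
u_4&=(A-t,\,B+l-h), & v_4&=(t+w-A,\,\Delta-B-h+r).
\end{align*}
We also note that, when $h\le1$,
\begin{equation}\label{eq:area}
h=1\ \text{implies}\ \{l,r\}\ne\{0,1\},\qquad w=1\ \text{implies}\ \{b,t\}\ne\{0,1\}.
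\end{equation}
For otherwise, by monotonicity, a full period of $S$ or of $g^{-1}S'$ would lie in $[0,w]\times[0,h]$, although it has area $\Delta/2>1$.

Suppose $B=1$. If $h<1$, then $u_2$ gives $b+t\le A$ while $v_2$ gives $b+t\ge A+1$. Hence $h=1$. By \eqref{eq:area}, either $l,r<1$ or $l,r>0$. In the first case, $u_3$ and $v_3$ give $b\le A$ and $w\ge\Delta-2+A-b$. Thus $\Delta=3$, $w=1$ and $A=b$. In the second case, $u_4$ and $v_4$ give the same with $t$ in place of $b$.

Suppose $B<1$. Then $u_1$ and $v_1$ give $A\ge0$ and $2w-A\ge\Delta-1$. Thus $\Delta=3$, $w=1$ and $A=0$. If $h\le1$, then $u_2$ and $v_2$ give $b+t=1$, so $0<b,t<1$ by \eqref{eq:area}. Now $u_3,u_4$ give $B\le l\le h-B$, and $v_3,v_4$ give $1-B\le r\le B+h-1$. Hence $h\ge\max\{2B,2-2B\}$, so $h=1$ and $B=1/2$.

It remains to find the block when $B<1$ and $h>1$. Here $U$ contains the vertical segment from $(0,l)$ to $(0,l+B)$, and $g^{-1}U$ contains the one from $(0,l-B)$ to $(0,l)$. So both cells to the right of the vertex $(0,l)$ lie in $R$. In the same way, both cells to the left of $(1,r)$ lie in $R$. Comparing $(1,r)\in L$ with $(1,l+1)\in U$, and $(-1,l+B-1)\in U$ with $(-1,r+B)\in L^*$, we get $|l-r|<1$. Choose $m$ consecutive rows of $R$ whose range of heights contains $l$ and $r$. They meet the first and last columns, and hence all columns.
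\end{proof}

For the rest of the section, $V$, $\Sigma$ and $E$ refer to this block.

\begin{lemma}\label{lem:annuli}
Each component of $F_i\cap E$ is an incompressible annulus which is not parallel into $\Sigma$.
\end{lemma}

\begin{proof}
Each circle of $F_i\cap T_0$ meets each foot once, so every curve of $F_i\cap\Sigma$ has non-zero degree. Since $\chi(F_i\cap E)=0$, Lemma \ref{lem:degree} shows that all components are incompressible annuli.

Suppose that one is parallel into $\Sigma$. An innermost one is parallel to a component $C$ of $\Sigma$ cut along $F_i$. The feet meet each annulus of $T_0$ cut along $\partial F_i$ in disks, each of which meets each boundary circle in at most one arc. Hence $C$ contains a spanning arc of one of these annuli. The parallelism and the collar of $T_0$ turn this arc into a boundary compression of $F_i$ towards $T_0$, a contradiction.
\end{proof}

\subsection{The curves on $\Sigma$}\label{sub:curves}

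Translate vertically so that the block lies in $Q=[0,1]^2$. Here $\Lambda=\{(i,j):i\equiv j\pmod3\}$. The interiors of $Q$ and $gQ$ embed disjointly in $T_0$, and the rest of $T_0$ consists of two rectangles $G$ and $G'$ given below.

We may read off the curves with $Q$ in place of the block. Indeed, the region between the old feet and the slightly shrunken $Q$ and $gQ$ forms the double of an annulus in $\Sigma$. The curves cross it in doubles of spanning arcs, and these are isotopic, relative to their ends, to fibers of a fixed product structure. So the isotopy class of each $F_i\cap\Sigma$ is unchanged.

The staircases are no longer needed. Rotating through $\pi$ about the center of $Q$, and changing $g$ by an element of $\Lambda$, replaces $(A,1)$ by $(1-A,1)$ and $(0,B)$ by $(0,1-B)$. So we assume $A>0$ if $B=1$, and $B\ge1/2$ otherwise. Orient all curves so that they have positive degree, and put $\mu=(-1,2)$.

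\smallskip
\textit{Case $B=1$.} We have $gQ=[A-1,A]\times[1,2]$ and
\[
G=[1,1+A]\times[0,1],\qquad G'=[A-1,0]\times[0,1].
\]
A horizontal segment across $G$, running from $gQ+(2,-1)$ to $Q$, closes up to a curve $c$. A vertical segment across $G$ runs from $gQ+(1,-2)$ to $Q+\delta$. It closes up to a curve $d$ after two passages through the handle, between which it goes directly from $gQ$ to $Q$. The curves $c$ and $d$ meet once, and based at that point they read
\begin{equation}\label{eq:cd}
c=\tau\mu\delta^{-1},\qquad d=\delta\tau^2\mu .
\end{equation}
The relation $cd=dc$ is the relation of $\Gamma_1$.

In the same way, $G'$ gives a horizontal curve $c'$ of degree one and, if $A<1$, a vertical curve $d'$ of degree two. They meet once and miss $c\cup d$. Every curve of $F_1\cap\Sigma$ is a parallel copy of $d$ or $d'$, and every curve of $F_2\cap\Sigma$ is one of $c$ or $c'$.

For $0<A<1$, the once-punctured tori $P=N(c\cup d)$ and $P'=N(c'\cup d')$ are disjoint, and the configuration does not depend on $A$. Up to isotopy, there are two orientation-reversing homeomorphisms $P\to P'$ taking the unoriented curves $c,d$ to $c',d'$. We define $M_4$ and $M_5$ by gluing $V$ to itself by these two maps.

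\smallskip
\textit{Case $B=p/q<1$, in lowest terms.} We have $gQ=[-1,0]\times[B,B+1]$ and
\[
G=[0,1]\times[1,1+B],\qquad G'=[0,1]\times[2+B,3].
\]
All vertical curves are copies of a curve $d$ which crosses $G$ and $G'$ once each. Based in $G$, it reads $\tau\mu\tau\delta^{-1}$. A horizontal curve enters $Q$ always from the left or always from the right, at heights increasing by $B$ modulo $1$. This gives copies of two curves $c$ and $c'$ of degree $q$. The first crosses $G$ exactly $p$ times, and the second crosses $G'$ exactly $q-p$ times.

For $B=1/2$, the curves $c,d,c'$ form a chain. Based in $G$, the curve $c$ reads $\delta\tau^2$. The curve $c'$, joined to the base point by the initial arc of $d$, reads $\tau\nu\tau\nu\tau\delta^{-1}\tau^{-1}$ with $\nu=(-2,1)$. Hence their band sum $\gamma_3$ along this arc gives the relation $\delta\tau^3\delta=\tau\nu\tau\nu\tau$. In particular $\gamma_3$ is non-separating, so $\Sigma-N(c\cup d\cup c')$ is an annulus with core $\gamma_3$. We define $M_3$ by attaching a $2$-handle to $V$ along $\gamma_3$. Then $\pi_1M_3\cong\Gamma_3$.

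\smallskip
In both cases, the horizontal and vertical curves run through $G'$ in the directions opposite to those in $G$. Hence \textit{all their crossings have the same sign}.

\begin{lemma}\label{lem:nofill}
If $M$ contains $M_3$, $M_4$ or $M_5$ as an admissible submanifold $X$, then $M\cong X$.
\end{lemma}

\begin{proof}
Otherwise $M$ is a filling of $X$ along its frontier torus, by Lemma \ref{lem:adm}(2). We find a non-separating sphere or torus in $M$.

For $M_4$ and $M_5$, the gluing reverses exactly one of the two oriented curves, by the remark on signs. So every class in $H^1(X,T_0)$ vanishes on $\tau$, and this group is generated by the dual of $P$. Since $M$ is large, the filling slope is $\partial P$, and $P$ caps off to a non-separating torus.

For $M_3$, the group $H^1(X,T_0)$ is generated by the degree $\varphi$. The curve $\gamma_3$ crosses the cocore of the $1$-handle three times in each direction. Adding three bands in the $2$-handle to the cocore gives a connected orientable surface dual to $\varphi$, with $\chi=-2$. The curve $c$ lies on the frontier torus and $\varphi(c)\ne0$, so this surface has essential boundary curves. Since $M$ is large, they have the filling slope. Capping off all boundary curves gives a closed orientable non-separating surface with $\chi>-2$.
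\end{proof}

\subsection{Cases $B=1$ and $B=1/2$}

\begin{lemma}
Proposition \ref{prop:list} holds if $B=1$ or $B=1/2$.
\end{lemma}

\begin{proof}
Take annuli $C_1\subset F_1\cap E$ and $C_2\subset F_2\cap E$ with $d\subset\partial C_1$ and $c\subset\partial C_2$. Isotope them near $\Sigma$ so that their boundaries are as in Subsection \ref{sub:curves}, and remove inessential circles of intersection. Any two boundary curves now meet at most once, and only on $\Sigma$. Let $s$ be the arc of $C_1\cap C_2$ starting at $c\cap d$.

Suppose first that $s$ spans both annuli. It ends at $c^*\cap d^*$, where $c^*$ and $d^*$ are the other boundary curves. If $B=1$ and these are copies of $c'$ and $d'$, then $C_1\cap C_2=s$, and $N(C_1\cup C_2)$ is a product joining $P$ to $P'$. So $M$ is $M_4$ or $M_5$ by Lemma \ref{lem:nofill}.

Otherwise there is exactly one more arc $s'$, running from $c\cap d^*$ to $c^*\cap d$. Let $X=V\cup N(C_1\cup C_2)$ and $\varphi\in H^1(X,T_0)$. The two ends of $s$ have opposite signs as crossings of the oriented boundaries $\partial C_1$ and $\partial C_2$. By the remark on signs, one of these boundaries is $\pm(d+d^*)$ or $\pm(c+c^*)$. Hence $\varphi(\tau)=0$, and $\varphi$ is determined by its values on $s$ and $s'$. These arcs cross $C_2$ in the same direction and $C_1$ in opposite directions. Thus $\varphi(s)=\varphi(s')=-\varphi(s)$ and $\varphi=0$, contrary to Lemma \ref{lem:adm}(3).

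Suppose next that $s$ cuts off a disk from one annulus. The boundary curve containing both ends of $s$ has no further crossings, so this disk is a boundary compression of the other annulus. By Lemma \ref{lem:annuli}, the compression yields an essential disk in $E$. Its boundary is a band sum of the two ends of the compressed annulus, along an arc of $c$ or $d$. If those ends are parallel, the band sum is $\partial N(c\cup d)$. If not, then $B=1/2$, the band sum is $\gamma_3$, and $M\cong M_3$. In particular, if $B=1$, then $M$ has type $1$ by \eqref{eq:cd}.

We are left with the case where $B=1/2$ and $\partial N(c\cup d)$ bounds a disk $D\subset E$. Repeating the argument with $c'$, we may assume that $\partial N(c'\cup d)$ bounds a disk $D'\subset E$. The curve $\partial D$ cuts $\partial D'$ into four arcs, two running along $d$ and two along $c'$. After circles of intersection are removed, an outermost arc of $D\cap D'$ in $D'$ cuts off one of these four. Surger $D$ along the outermost disk. In the first case we get a disk bounded by $d$, contrary to Lemma \ref{lem:degree}. In the second we get a disk bounded by $\gamma_3$, so $M\cong M_3$.
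\end{proof}

\subsection{Case $1/2<B<1$}

The next lemma completes the proof of Proposition \ref{prop:list}.

\begin{lemma}
If $1/2<B<1$, then $M$ has type $1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:square}, $h>1$. By Lemma \ref{lem:h}, there is $\varphi\in H^1(M,T_0)$ with $\varphi(\tau)=1$, and $F_2\cap E$ is a single annulus $C_2$ bounded by $c$ and $c'$. Evaluating $\varphi$, we see that $\partial C_2=\pm(c-c')$. Its algebraic intersection number with $d$ is $\pm(2p-q)\ne0$. Hence no annulus in $E$ joins $d$ to $\partial M-T_0$.

An annulus of $F_1\cap E$ therefore has both ends parallel to $d$. As $\varphi(d)=2$, it forms a torus together with an annulus in $\Sigma$. The region cut off by this torus is not a collar, by the previous paragraph, and does not lie in a ball. By Lemma \ref{lem:adm}(1) it is a solid torus, in which $d$ winds once or twice. Winding once is excluded by Lemma \ref{lem:annuli}. So $d$ bounds a M\"obius band $K\subset E$.

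Remove the circles of $K\cap C_2$ that are inessential in $C_2$. The arcs of $K\cap C_2$ have $p$ ends on $c$ and $q-p<p$ ends on $c'$. Hence an outermost arc cuts off a disk from $C_2$ which meets $\Sigma$ in an arc $a\subset c$. The arc $a$ leaves $d$ on one side and returns on the other. Close it up along $d\cap G$ to a curve $\bar a$.

Boundary compression of $K$ along this disk gives a surface with $\chi=1$ and one boundary curve, that is, a disk. Its boundary lies in the once-punctured torus $N(d\cup a)$ and has class $2\bar a\pm d$. It follows that $\partial N(d\cup a)$ also bounds a disk in $E$. By Lemma \ref{lem:degree}, $\bar a$ has degree one. So $a$ passes through the handle once, and $\bar a$ reads $\delta\tau$. Since $d=\tau\mu\tau\delta^{-1}$, the relation $\bar ad=d\bar a$ is that of $\Gamma_1$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

We use the following facts from \cite[Section 1]{MP}. The boundary tori of $M_1$ can be interchanged by homeomorphisms preserving the slope coordinates. Moreover $M_1(\infty)=T^2\times I$, $M_1(1)=M_2$, and $M_1(1,1)$ is not hyperbolic.

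We also use a standard rigidity statement. Let $X$ and $X'$ be compact orientable $3$-manifolds whose boundaries are non-empty unions of tori. If $X'$ is hyperbolic and $\pi_1X\cong\pi_1X'$, then $X\cong X'$. Indeed, $X$ is irreducible by the Poincar\'e conjecture, and Johannson's theorem \cite{J} applies because $X'$ has no essential annulus.

\begin{lemma}\label{lem:ident}
$\pi_1M_i\cong\Gamma_i$ for $i=1,2$. If $M$ has type $1$ or $2$, then $M$ is $M_1$ or $M_2$.
\end{lemma}

\begin{proof}
The groups $\Gamma_1$ and $\Gamma_2$ have first Betti numbers $3$ and $2$, which bound the number of boundary tori. Apply Proposition \ref{prop:list} to $M_1$ with the slopes $-3$ and $0$. Since $M_1$ has three boundary tori, it has type $1$ and no torus is filled in Lemma \ref{lem:adm}(2). Hence $\pi_1M_1\cong\Gamma_1$.

A generator of $H^1(M_1,T_0)\cong\Z$ extends over $M_1(\infty)=T^2\times I$, so it is non-zero on both other boundary tori. Thus exactly one slope on each of them gives a large filling. The Whitehead link has linking number zero, so this slope is $1$. Therefore $M_1$ and $M_2$ are the only large hyperbolic manifolds obtained by filling some of these two tori.

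By rigidity, attaching a $2$-handle to $V$ along $\partial N(c\cup d)$, with $c,d$ as in \eqref{eq:cd}, gives $M_1$. Filling along $dc^{-2}$ gives a large manifold, hence $M_2$. The relation $d=c^2$ reads $\delta\tau^2\delta=\tau(\mu\delta^{-1})\tau$, so $\pi_1M_2\cong\Gamma_2$. The last assertion now follows from rigidity and Lemma \ref{lem:adm}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:list} and Lemma \ref{lem:ident}, $M$ is one of $M_1,\dots,M_5$. All but $M_1$ are bounded by two tori. Among the exceptional slopes of $M_1$, only $-3$ and $0$ have distance at least three.
\end{proof}

\begin{lemma}\label{lem:hyp}
$M_3$, $M_4$ and $M_5$ are hyperbolic.
\end{lemma}

\begin{proof}
Consider the double covers of $M_1$ and $M_3$ given by the degree modulo $2$. Each generator has two lifts, indexed by the sheet where they start. The substitution
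\[
\tau_1\mapsto\tau_1\mu_0,\qquad\mu_0\mapsto\mu_0^{-1},\qquad\delta_1\mapsto\delta_1^{-1}
\]
takes the lifted relations of $\Gamma_1$ to those of $\Gamma_3$. By rigidity the two covers are homeomorphic, so $M_3$ is hyperbolic.

Let $X$ be $M_4$ or $M_5$. Two non-commuting elements of $\Z^2*\Z$ generate a free group of rank two. Hence $P$ and $P'$ are incompressible in $V$, and $X$ is irreducible. Let $T$ be an incompressible torus meeting $P$ minimally. If $T\subset V$, then it is parallel to $T_0$. Otherwise it is cut into incompressible annuli in $V$, none parallel into $P\cup P'$. Let $C$ be one of them.

View $V$ as $M_1$ minus the $2$-handle attached along $\partial P$. If a curve of $\partial C$ is not peripheral in $P$ or $P'$, then $C$ is incompressible in $M_1$, and so is boundary parallel there. The parallelism misses the $2$-handle, since the handle meets two different boundary tori. Then $C$ is parallel into $P\cup P'$, a contradiction.

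So both curves of $\partial C$ are parallel to $\partial P$. The annulus $C$ is boundary compressible in the compression body $V$, and the resulting disk is inessential because $P$ and $P'$ are incompressible. Hence $C$ is parallel to the annulus $\Sigma-(P\cup P')$, and $T$ is boundary parallel. Thus $X$ is atoroidal. It is not Seifert fibered, because the essential surface $P$ misses $T_0$ and has $\chi<0$, so it is neither horizontal nor vertical. By Thurston's theorem, $X$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The list is given by Proposition \ref{prop:list} and Lemma \ref{lem:ident}. The converse is known for $M_1$ and $M_2$ \cite{GW1}. The other three manifolds are hyperbolic by Lemma \ref{lem:hyp}, and large by the proof of Lemma \ref{lem:nofill}. Consider their slopes $\alpha=(0,3)$ and $\beta=(3,0)$, which have distance three.

In $M_3$, the line $x=1/2$ and its band give a once-punctured M\"obius band bounded by $d$. So $M_3(\alpha)$ contains a properly embedded M\"obius band. The lines $y=1/4$ and $y=3/4$, their bands, and an annulus between $c$ and $c'$ give a torus in $M_3(\beta)$. It meets the core of the filling twice in the same direction, so it is non-separating.

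In $M_4$ and $M_5$, the lines $x=A/2$ and $x=(1+A)/2$ give punctured M\"obius bands bounded by $d$ and $d'$. These form a Klein bottle in the $\alpha$-filling. A horizontal line gives a torus or Klein bottle in the $\beta$-filling which meets the core once.

Thus both slopes are exceptional in each case. Neither filling is reducible, since a sphere in Lemma \ref{lem:surf} would contradict Lemma \ref{lem:key}(3). Hence $M_3(\beta)$ is toroidal. For $i=4,5$, the manifold $M_i(\alpha)$ is not the twisted $I$-bundle over the Klein bottle, because the essential simple closed curve $\partial P$ on its boundary is null-homologous. So a neighborhood of the Klein bottle is bounded by an essential torus. Exchanging the names of the slopes in these two cases gives the required pairs.
\end{proof}

\begin{thebibliography}{GMM}

\bibitem[A]{A} I. Agol, \textit{Bounds on exceptional Dehn filling}, Geom. Topol. \textbf{4} (2000), 431--449.

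\bibitem[FMP]{FMP} R. Frigerio, B. Martelli and C. Petronio, \textit{Dehn filling of cusped hyperbolic $3$-manifolds with geodesic boundary}, J. Differential Geom. \textbf{64} (2003), 425--455.

\bibitem[Ga]{Ga} D. Gabai, \textit{Foliations and the topology of $3$-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem[GMM]{GMM} D. Gabai, R. Meyerhoff and P. Milley, \textit{Mom technology and volumes of hyperbolic $3$-manifolds}, Comment. Math. Helv. \textbf{86} (2011), 145--188.

\bibitem[Go1]{Go1} C. McA. Gordon, \textit{Boundary slopes of punctured tori in $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1713--1790.

\bibitem[Go2]{Go2} C. McA. Gordon, \textit{Small surfaces and Dehn filling}, Geom. Topol. Monogr. \textbf{2} (1999), 177--199.

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \textit{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

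\bibitem[GW1]{GW1} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal and annular Dehn fillings}, Proc. London Math. Soc. \textbf{78} (1999), 662--700.

\bibitem[GW2]{GW2} C. McA. Gordon and Y.-Q. Wu, \textit{Annular Dehn fillings}, Comment. Math. Helv. \textbf{75} (2000), 430--456.

\bibitem[GW3]{GW3} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal Dehn fillings on hyperbolic $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no. 909.

\bibitem[H]{H} J. Howie, \textit{On locally indicable groups}, Math. Z. \textbf{180} (1982), 445--461.

\bibitem[J]{J} K. Johannson, \textit{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Math. \textbf{761}, Springer, 1979.

\bibitem[L]{L} S. Lee, \textit{Boundary structure of hyperbolic $3$-manifolds admitting annular fillings at large distance}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2767--2770.

\bibitem[LT]{LT} S. Lee and M. Teragaito, \textit{Boundary structure of hyperbolic $3$-manifolds admitting annular and toroidal fillings at large distance}, arXiv:math/0501316.

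\bibitem[MP]{MP} B. Martelli and C. Petronio, \textit{Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. \textbf{14} (2006), 969--1026.

\bibitem[W]{W} Y.-Q. Wu, \textit{Sutured manifold hierarchies, essential laminations, and Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 407--437.

\end{thebibliography}

\end{document}
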